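\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Relations between Hamiltonian classes]
{On the relations between Hamiltonian characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact simple Lie group of rank at least two has a
coadjoint orbit whose Hamiltonian characteristic classes, taken in the
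degrees of the basic invariants, are algebraically dependent in the
cohomology of the classifying space of the full Hamiltonian group. We
decide exactly when this happens for an explicit cone of orbits, and for
all orbits in rank two. If all degrees are allowed then every nontrivial
orbit has at least as many independent classes as the rank of the group.
\end{abstract}

\maketitle

\section{Introduction}

Consider a fibration
$$
(M,\omega)\stackrel{i}\to E\stackrel{\pi}\to B
$$
whose fibre is a closed connected symplectic $2n$-manifold and whose
structure group is $\Ham(M)$. Its {\em coupling class}
$\Omega\in H^2(E)$ is the natural extension of $[\omega]$ normalised by
$\pi_!(\Omega^{n+1})=0$. The universal fibration gives the
{\em Hamiltonian characteristic classes}
$$
\mu_k:=\pi_!(\Omega^{n+k})\in H^{2k}(B\Ham(M)).
$$

Let $G$ be a compact connected semisimple Lie group, let $M_\xi$ be the
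coadjoint orbit of $\xi\in\fg^\vee$, and let
$\K:=\{k\mid \pi_{2k}(BG)\otimes\mathbb Q\neq0\}$. Reznikov \cite{R}
showed that the $\mu_k$, $k\in\K$, are algebraically independent when the
orbit is a projective space, and he suggested that every orbit may behave
in this way. Gal, K\k edra and Tralle \cite{GKT} confirmed this for $\xi$
in a nonempty Zariski open set, and K\k edra \cite{K2} continued the study
of generic orbits. The paper \cite{GKT} also exhibits orbits for which
some $\mu_k$ vanishes after being pulled back to $BG$. Such a calculation
does not yield a relation in $H^*(B\Ham(M_\xi))$, and to our knowledge
Reznikov's suggestion has remained open in that ring. We disprove it for
every simple group except those of rank one.

Two definitions are needed. Let $f_k(\xi)\in H^{2k}(BG)$ be the invariant
polynomial
$$
X\mapsto\int_G\langle X,\operatorname{Ad}^\vee_g\xi\rangle^k\,dg,
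$$
let $u_k(\xi)$ be its class modulo decomposable elements, and put
$$
A:=\{\xi\in\fg^\vee\mid u_k(\xi)\neq0\text{ for all }k\in\K\}.
$$
This is a nonempty Zariski open set; see Lemma \ref{L:kernel} for another
description of the $u_k$. Next, let $G$ be simple, take $\xi$ dominant and
write $\xi_i:=\xi(\alpha_i^\vee)$ for its values on the simple coroots. We
call $\xi$ {\em balanced} if
\begin{itemize}
\item $0<\xi_i\le2\xi_j$ for all $i,j$, and
\item $\xi_i=\xi_j$ whenever the transposition $(i\,j)$ is a symmetry of
the Dynkin diagram.
\end{itemize}
The second condition is void outside the types $A_2$, $A_3$ and $D_r$.
Balanced elements form a convex cone. It contains the half sum $\rho$ of
the positive roots, whose orbit is the monotone flag manifold.

\begin{theorem}\label{T:main}
Let $G$ be a compact connected simple Lie group. Consider the classes
$\mu_k\in H^{2k}(B\Ham(M_\xi))$, $k\in\K$, where $\xi\neq0$.
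\begin{enumerate}
\item Suppose that $\xi$ is balanced or that $\rank G=2$. Then the classes
are algebraically independent if and only if $\xi\in A$. In rank two this
means that $\xi$ does not bisect the Weyl chamber.
\item If $\rank G\ge2$ then they are algebraically dependent for some
balanced $\xi$.
\item If $G=SO(2r)$ with $r$ even and large then there is a regular
$\xi\notin A$ for which they are algebraically independent, although
their images in $H^*(BG)$ are dependent.
\end{enumerate}
\end{theorem}

By the last part, the criterion in the first part is false without some
hypothesis on $\xi$, and relations in $H^*(BG)$ do not always lift. The
core of the paper is the following rigidity theorem, which says that they
do lift in the balanced cone. Here $T\subset G$ is a maximal torus.

\begin{theorem}\label{T:rigid}
Let $G$ be simple. Suppose that $\xi$ is a positive multiple of $\rho$, or
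that $\xi$ is balanced and $\rank G\ge3$. Then the homomorphism
$H^*(B\Ham(M_\xi))\to H^*(BG)$ has a multiplicative right inverse
$\varphi$ such that the total space of the universal fibration has the
cohomology ring
$$
H^*(B\Ham(M_\xi))\otimes_{H^*(BG)}H^*(BT),
$$
and such that $\varphi(\mu_k)=\mu_k$ for all $k$. In particular, the
classes $\mu_k$ satisfy the same relations in $H^*(B\Ham(M_\xi))$ as in
$H^*(BG)$.
\end{theorem}

\begin{corollary}\label{C:monotone}
For the flag manifold $G/T$ with $[\omega]=\rho$ we have
$$
\sum_{k\ge0}\frac{\mu_k}{(n+k)!}
=\varphi\Big(\prod_{\alpha>0}\frac{\sinh(\alpha/2)}{\alpha/2}\Big).
$$
Hence $\mu_k=0$ for every odd $k$ and every Hamiltonian fibration with
this fibre.
\end{corollary}

The simplest instance is the vanishing of $\mu_3$ for the monotone
$SU(3)/T$. On the positive side, genericity can be dropped altogether if
the degrees are not prescribed.

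\begin{theorem}\label{T:finite}
Let a compact connected Lie group $G$ act on $(M,\omega)$ in a Hamiltonian
way and with finite kernel. Then $H^*(BG)$ is a finite module over the
subalgebra generated by the $\mu_k$. Consequently, some $\rank G$ of the
classes $\mu_k\in H^*(B\Ham(M))$ are algebraically independent.
\end{theorem}

This applies to every nontrivial orbit of a simple group, and Theorem
\ref{T:rigid} shows that the number $\rank G$ cannot be increased.

\begin{remark}
Theorem \ref{T:rigid} is proved with Gromov--Witten invariants of
fibrewise spheres. They were applied to symplectic fibrations by L\^e--Ono
\cite{LO} and K\k edra \cite{K1}, among others. The idea that the
quadratic relation governs the quantum cohomology of $G/T$ is due to Kim
\cite{Kim}; see also Mare \cite{Ma}. An analogue in algebraic geometry is
the rigidity of flag varieties under Fano deformations \cite{WW}. Theorem
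\ref{T:finite} parallels a result of Randal-Williams \cite{RW} on
tautological rings, which is also proved by localisation.
\end{remark}

\begin{remark}
We do not decide the independence for all $\xi\notin A$. For example, the
grassmannian of planes in $\C^4$ is not covered. Reznikov's suggestion is
sometimes stated as the surjectivity of $H^*(B\Ham(M_\xi))\to H^*(BG)$, as
in \cite{K2}. That is a different statement, and for flag manifolds it is
true \cite{KM}.
\end{remark}

\subsection{Conventions}
Cohomology has real coefficients. We regard roots as real linear forms on
$\ft$ and write $S=H^*(BT)$ for the polynomials on $\ft$, so that
$H^*(BG)=S^W$, where $W$ is the Weyl group. We fix an invariant scalar
product on $\fg$ and denote by $Q\in S^W$ its quadratic form. We identify
$H^2(G/T)$ with $\ft^\vee$ and $H_2(G/T;\mathbb Z)$ with the coroot
lattice, in such a way that $[\omega]=\xi$ and $c_1=2\rho$ for a regular
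dominant $\xi$. The {\em height} of $d\in\ft$ is $\rho(d)$.

\section{Calculations in the cohomology of $BG$}\label{S:BG}

\subsection{Moments}\label{SS:moments}
Let $\Phi$ be the moment map, with mean value zero, of a Hamiltonian
$G$-action on $M$. The image of $\mu_k$ in $H^*(BG)$ is the polynomial
$X\mapsto\int_M\langle X,\Phi\rangle^k\omega^n$, up to a nonzero factor
depending only on $n$ and $k$ \cite[Section 3]{KM}. For a coadjoint orbit
it is thus a nonzero multiple of $f_k(\xi)$.

\subsection{Proof of Theorem \ref{T:finite}}
We claim that the polynomials $\mu_k\in S$, $k\geq1$, have no common zero
$X\neq0$ in $\ft\otimes\C$. Suppose that $X$ is one. The function
$h=\langle X,\Phi\rangle\colon M\to\C$ is not constant, while
$\int_Me^{th}\omega^n$ does not depend on $t$. Let $T'$ be the torus
generated by the real and imaginary parts of $X$. The localisation formula
\cite{AB} gives
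$$
\int_Me^{th}\omega^n=\sum_Fe^{th(F)}R_F(t),
$$
where $F$ runs over the components of $M^{T'}$ and the $R_F$ are Laurent
polynomials. Each $R_F$ is nonzero. Indeed, its top coefficient is, up to
a nonzero constant, the volume of $F$ divided by the product of the normal
weights evaluated at $X$.

Choose $c\in\C$ so that $\operatorname{Re}(cX)$ lies in none of the
finitely many proper isotropy subalgebras of $T'$. The critical set of
$\operatorname{Re}(ch)$ is then $M^{T'}$. The maximum of this function is
positive and is attained on a single component $F$, by \cite{At}. So the
exponent $h(F)$ is nonzero and occurs only once in the sum. This is
impossible, because exponentials with distinct exponents are linearly
independent over $\C(t)$.

It follows that finitely many $\mu_k$ generate an ideal of finite
codimension in $S$. By the graded Nakayama lemma $S$ is a finite module
over the algebra they generate, and so is its submodule $S^W$. This
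algebra therefore has transcendence degree $\rank G$, and a transcendence
basis can be chosen among its generators. \qed

\subsection{The set $A$}
In the next lemma we identify $\fg$ with $\fg^\vee$, and we give the
polynomials of degree $k$ the scalar product of symmetric tensors. For
reflection groups, basic invariants of a similar kind appear in \cite{Fl}.

\begin{lemma}\label{L:kernel}
The components of the map $u_k$ form a basis of the space of those
invariant polynomials of degree $k$ on $\fg$ which are orthogonal to the
decomposable ones. Hence the components of all the $u_k$, $k\in\K$, form a
system of basic invariants.
\end{lemma}

\begin{proof}
The scalar product of $P$ with $\langle\,\cdot\,,\xi\rangle^k$ is
$P(\xi)$. If $P$ is invariant then its product with $f_k(\xi)$ is also
$P(\xi)$. Thus $f_k(\xi)=\sum P_j(\xi)P_j$ for any orthonormal basis $P_j$
of the invariants of degree $k$. Take one that extends a basis of the
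decomposable invariants.
\end{proof}

\begin{proposition}\label{P:BG}
If $\xi\in A$ then the $\mu_k$, $k\in\K$, are algebraically independent in
$H^*(BG)$. The converse holds if $G$ is simple, provided that $\xi$ is
balanced when $G$ is of type $D_r$ with $r$ even.
\end{proposition}

\begin{proof}
Indecomposable elements of distinct degrees are part of a system of free
generators of $H^*(BG)$. This proves the first statement. Suppose that
$u_k(\xi)=0$ for some $k\in\K$ and that the basic invariants have distinct
degrees. The classes $\mu_j$ with $j\in\K$ and $j\le k$ are then
polynomials in the basic invariants of degree less than $k$. There is one
class more than there are such invariants, so the classes are dependent.

In the remaining case $\fg=\mathfrak{so}(2r)$ with $r$ even, and
$\K=\{2,4,\dots,2r-2\}$. The last standard coordinate of a balanced $\xi$
is zero, so the $f_j(\xi)$ are $O(2r)$-invariant. For $j\in\K$ they are
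therefore polynomials in $\tr X^2,\dots,\tr X^{2r-2}$, and the same count
applies.
\end{proof}

\subsection{Characters}
For regular $\xi$, the formula of Harish-Chandra \cite{HC} reads
\begin{equation}\label{E:HC}
\sum_k\frac{f_k(\xi)}{k!}
=\prod_{\alpha>0}\frac{\rho(\alpha^\vee)}{\xi(\alpha^\vee)\,\alpha}
\cdot\sum_{w\in W}\det(w)\,e^{w\xi}.
\end{equation}
Since $f_0=1$, it shows that the $f_k$ depend only on the reflection group
$W$ and not on the lengths of the roots. Let $V$ be the irreducible
representation of highest weight $\lambda$. By the Weyl character formula,
the value of \eqref{E:HC} at $\xi=\rho+\lambda$ is
$$
\frac{\chi_V}{\dim V}\prod_{\alpha>0}\frac{\sinh(\alpha/2)}{\alpha/2}.
$$
Let $\tau_k(V)$ be the sum of the $k$-th powers of the weights of $V$,
taken modulo decomposables. The $k$-th derivative at zero of
$\log\frac{\sinh(t/2)}{t/2}$ is $\mathsf b_k/k$ for even $k\geq2$, where
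$\mathsf b_k$ is the Bernoulli number. For such $k$ we obtain
\begin{equation}\label{E:index}
u_k(\rho+\lambda)=\frac{\mathsf b_k}{2k}\,\tau_k(\fg)
+\frac{\tau_k(V)}{\dim V}.
\end{equation}

\section{Proof of the rigidity theorem}\label{S:rigid}

In this section $G$ is simple, $\xi$ is balanced and $M=M_\xi=G/T$.

\subsection{Flag bundles}\label{SS:flag}
For $0\neq d\in\ft$ put $\ell_d=2(d,\cdot\,)/(d,d)\in\ft^\vee$. Let $s_d$
be the orthogonal reflection along $d$ and define
$$
\partial_dF:=\frac{F-s_dF}{\ell_d},\qquad F\in S.
$$
For the simple coroots these are the usual divided differences. Let
$\partial_w$, $w\in W$, be their compositions and let $\sigma_w\in S$ be
homogeneous representatives of the Schubert classes \cite{BGG}. The
$\sigma_w$ give a basis of $H^*(M)$. We have $\sigma_1=1$,
$\partial_w\sigma_w=1$, and $\partial_w\sigma_v=0$ if $v\ne w$ is not
longer than $w$.

\begin{lemma}\label{L:divided}
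Let $R$ be a commutative $\R$-algebra. Let $I\subset R\otimes S$ be an
ideal with $I\cap R=0$, stable under $\partial_d$ for all simple coroots
$d$. If $P\in S^W$ and $P-\sum c_w\sigma_w\in I$, where $c_w\in R$, then
$c_w=0$ for $w\neq1$.
\end{lemma}

\begin{proof}
Otherwise take a longest $w\neq1$ with $c_w\neq0$. Applying $\partial_w$
gives $-c_w\in I$.
\end{proof}

In the universal Hamiltonian fibration the restriction $H^*(E)\to H^*(M)$
is onto, by Blanchard's theorem \cite{LM}. Lift an orthonormal basis $x_j$
of $\ft^\vee$ to $H^2(E)$. This defines a homomorphism $S\to H^*(E)$,
which we omit from the notation, and $H^*(E)$ is a free module over
$H^*(B\Ham(M))$ with basis $\sigma_w$. As $Q=\sum x_j^2$ vanishes on the
fibre, we have $Q=a+\sum b_jx_j$ with $a$ and $b_j$ coming from the base.
We replace $x_j$ by $x_j-b_j/2$. From now on {\em the class $Q$ comes from
the base}. Our aim is to prove the same for all of $S^W$.

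\subsection{Fibrewise spheres}\label{SS:GW}
By Thom's theorem, rational homology is spanned by the images of closed
oriented manifolds. Fine and Panov \cite{FP} proved that every such
manifold of even dimension is the target of a map of positive degree from
a closed symplectic manifold. Hence a class of even degree on $B\Ham(M)$
is zero as soon as it pulls back to zero on every closed connected
symplectic manifold $B$.

Let $\pi\colon E\to B$ be the pull-back of the universal fibration to such
a manifold, and put $R=H^{\mathrm{even}}(B)$. The sum of a coupling form
and a large multiple of $\pi^*\omega_B$ is a symplectic form on $E$. It
tames an almost complex structure for which $\pi$ is holomorphic. We
choose this structure so that over a small ball it is a product, with the
invariant K\"ahler structure on $M$.

We use the genus zero Gromov--Witten invariants of the closed symplectic
manifold $E$ \cite{FO,HS,Hi}. They satisfy the Kontsevich--Manin axioms.
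They are computed by a virtual class carried by the moduli space of stable
maps, which is the usual fundamental class where this space is regular.
For a nonzero $d\in H_2(M;\mathbb Z)$ define a symmetric product $m_d$ on
$H^{\mathrm{even}}(E)$ by
$$
\int_Em_d(a,b)\,c=GW^E_{0,3,i_*d}(a,b,c),
$$
and let $m_0$ be the cup product. Put
$\Sigma:=\{d\neq0\mid m_d\neq0\}$. The following properties hold for
$d\neq0$.
\begin{itemize}
\item[(a)] The form $\xi$ is positive on $\Sigma$, and it is below any
given bound on only finitely many elements of $\Sigma$.
\item[(b)] The product $m_d$ is $R$-bilinear and lowers the degree by
$4\rho(d)$.
\item[(c)] We have $m_d(1,\cdot\,)=0$ and $\pi_!\circ m_d=0$. There is an
operator $L_d$ such that $m_d(y,\cdot\,)=y(d)L_d$ for all $y\in\ft^\vee$.
\item[(d)] $\sum_{e+e'=d}m_e(m_{e'}(a,b),c)
=\sum_{e+e'=d}m_e(a,m_{e'}(b,c))$.
\item[(e)] Put $z_d:=\frac12L_d(\ell_d)\in H^{4-4\rho(d)}(E)$. If $d$ is
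not a sum of simple coroots then $i^*z_d=0$. If $d$ is a simple coroot
then $z_d=1$.
\end{itemize}

Indeed, $\pi^*\omega_B$ is nonnegative on stable maps and vanishes only on
those contained in a fibre. So the stable maps of class $i_*d$ lie in
fibres, and so do both parts of any splitting of this class into classes
of stable maps. Also, $i_*$ is injective. Now (a) is Gromov compactness
and (d) is the associativity of the quantum product of $E$. The three
evaluation maps have the same composition with $\pi$, which together with
the dimension formula gives (b). Property (c) follows from (b) and the
fundamental class and divisor axioms.

To see (e), multiply the third insertion by the pull-back of a top class
of $B$ supported in the ball. If $d$ is not a sum of simple coroots then
there are no curves of class $d$ over the ball. If $d$ is a simple coroot
then these curves are the fibres of the corresponding
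$\C\mathbb P^1$-fibration of $G/T$. They have trivial normal bundles, so
they are regular, and exactly one passes through each point. Thus
$m_d(\ell_d,\ell_d)=4$, that is, $z_d=1$.

\begin{lemma}\label{L:key}
Suppose that $d\ne0$ is not a sum of two elements of $\Sigma$. Then
$$
L_dF=z_d\,\partial_dF\qquad\text{for all }F\in R\otimes S.
$$
If moreover $z_d=0$ then $m_d=0$.
\end{lemma}

\begin{proof}
We drop the subscript $d$. Only the terms with $e=0$ or $e'=0$ survive in
(d). For $a=y\in\ft^\vee$ we get
\begin{equation}\label{E:cocycle}
m(yb,c)=y\,m(b,c)+y(d)\big(L(bc)-L(b)\,c\big).
\end{equation}
Suppose that $y(d)=0$. Taking $c=\ell$ gives
\begin{equation}\label{E:rec1}
L(yb)=y\,L(b),
\end{equation}
and taking $b=y$ gives $m(y^2,\cdot\,)=0$. Now $Q$ is a positive multiple
of $\ell^2$ plus a sum of squares of such forms $y$. Since $Q\in R$ we
have $m(Q,\cdot\,)=0$, and hence $m(\ell^2,\cdot\,)=0$. Equation
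\eqref{E:cocycle} with $y=b=\ell$ becomes
\begin{equation}\label{E:rec2}
L(\ell c)=2zc-\ell\,L(c).
\end{equation}
The rules \eqref{E:rec1}, \eqref{E:rec2} and $L(1)=0$ determine $L$ on all
polynomials, and $z\partial$ obeys the same rules. If $z=0$ then $L=0$,
and \eqref{E:cocycle} gives $m(F,c)=F\,m(1,c)=0$.
\end{proof}

Let $\Sigma_0$ consist of the elements of $\Sigma$ which are not sums of
two elements of $\Sigma$. By (a), each element of $\Sigma$ is a sum of
elements of $\Sigma_0$.

\begin{lemma}\label{L:sum}
An element of $\Sigma_0$ is either a simple coroot or has height at most
zero. If a simple coroot is a sum of two or more elements of $\Sigma_0$
then exactly one summand is a simple coroot, and the others have height
zero.
\end{lemma}

\begin{proof}
If $d\in\Sigma_0$ then $z_d\neq0$, so $\rho(d)\le1$. If $\rho(d)=1$ then
$z_d$ is a nonzero constant, and $d$ is a simple coroot by (e).

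A sum of total height one must therefore contain a simple coroot. If it
contained two then it would also contain a term of negative height. The
value of $\xi$ on it would exceed $2\min_j\xi_j$, which is impossible for
a simple coroot because $\xi$ is balanced. The remaining terms have
nonpositive heights adding up to zero.
\end{proof}

\subsection{Classes of height zero}\label{SS:zero}
Let $d\neq0$ have height zero and suppose that it is not a sum of two
elements of $\Sigma$. By (e) we can write
\begin{equation}\label{E:z}
z_d=\sum\epsilon_jx_j+\eta,\qquad\epsilon_j\in H^2(B),\quad\eta\in H^4(B).
\end{equation}
Let $d^\perp\subset\ft^\vee$ be the annihilator of $d$. It contains
$\rho$. Applying (c) and Lemma \ref{L:key} to $F=\ell_d\lambda^p$ we get
\begin{equation}\label{E:zint}
\pi_!(z_d\,\lambda^p)=0\qquad\text{for }\lambda\in d^\perp,\ p\ge0.
\end{equation}

\begin{lemma}\label{L:roots}
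Let $\rank G\ge3$ and let $d\neq0$ have height zero. Suppose that a
nonzero $\zeta\in\ft^\vee$ satisfies $\int_M\zeta\lambda^{n-1}=0$ for all
$\lambda\in d^\perp$. Then $d$ is proportional to
$\alpha_i^\vee-\alpha_j^\vee$, where $(i\,j)$ is a symmetry of the Dynkin
diagram.
\end{lemma}

\begin{proof}
The polynomial $\int_M\lambda^n$ is a nonzero multiple of
$\prod\lambda(\gamma)$, where $\gamma$ runs over the positive coroots. No
coroot is proportional to $d$. Differentiating in the direction $\zeta$ we
see that $\sum\zeta(\gamma)/\lambda(\gamma)$ is the zero rational function
on $d^\perp$. Reciprocals of pairwise nonproportional linear forms are
linearly independent. So for each plane $\Pi\subset\ft$ containing $d$ we
have
\begin{equation}\label{E:plane}
\sum_{\gamma\in\Pi}\frac{\zeta(\gamma)}{\lambda(\gamma)}=0
\qquad\text{on }d^\perp.
\end{equation}
Call a coroot {\em active} if $\zeta(\gamma)\neq0$, and call the plane it
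spans with $d$ an active plane. By \eqref{E:plane} every active plane is
spanned by coroots. The span of the active coroots is $W$-invariant and
hence equals $\ft$. Thus there are at least two active planes.

Let $\Pi$ and $\Pi'$ be any two of them. The coroots in $\Pi+\Pi'$ form a
root system of rank three. In it, the line $\R d$ is the intersection of
two planes spanned by roots and contains no root. This does not happen in
a reducible system. In the types $B_3$ and $C_3$ the planes spanned by
roots have normals $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$, up to signed
permutations. Taking cross products leaves two cases, up to symmetry and
scaling.
\begin{itemize}
\item $d=(1,1,2)$. None of $e_1$, $e_2$, $e_1-e_3$ lies with $d$ in a
plane spanned by roots. So $\zeta$ vanishes on $\Pi+\Pi'$, a
contradiction.
\item $d=(1,1,1)$. For the same reason $\zeta$ vanishes on all $e_i-e_j$,
so it restricts to a nonzero multiple of $(1,1,1)$. Equation
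\eqref{E:plane} for the plane of $e_3$ and $e_1+e_2$, at
$\lambda=(1,1,-2)$, reads $-\frac12+1=0$, a contradiction.
\end{itemize}
Hence the system is $A_3=\{\pm e_i\pm e_j\}$. Here the planes have normals
of the forms $(1,0,0)$ and $(1,1,1)$, and $d$ lies on a coordinate axis,
say $\R e_1$. The planes $\Pi$ and $\Pi'$ are those of $e_1\pm e_2$ and
$e_1\pm e_3$, and $\zeta$ vanishes on $e_2\pm e_3$.

We have shown that in each active plane $s_d$ permutes the coroots and
$\zeta$ vanishes on the line orthogonal to $d$. As the active planes span
$\ft$, the form $\zeta$ is proportional to $\ell_d$, and $s_d$ fixes the
inactive coroots. Thus $s_d$ permutes all coroots. It fixes $\rho$, so it
permutes the simple ones. Being a reflection, it acts on them as a
transposition.
\end{proof}

\subsection{Proof of Theorem \ref{T:rigid} and Corollary \ref{C:monotone}}
We first show that no $d\in\Sigma_0$ has height zero. Since $\xi(d)>0$,
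this is clear when $\xi$ is a multiple of $\rho$. Let $\rank G\ge3$ and
suppose that $d$ is such an element. The conclusion of Lemma \ref{L:roots}
would give $\xi(d)=0$, because $\xi$ is balanced. So the functions
$\lambda\mapsto\int_Mx_j\lambda^{n-1}$ are linearly independent on
$d^\perp$. Equation \eqref{E:zint} with $p=n-1$ then gives $\epsilon_j=0$
for all $j$, and with $p=n$ and $\lambda=\rho$ it gives $\eta=0$. Hence
$z_d=0$, contrary to Lemma \ref{L:key}.

By Lemma \ref{L:sum}, no simple coroot $d$ is a sum of two elements of
$\Sigma$. So $L_d=\partial_d$, by Lemma \ref{L:key} and (e). In
particular, the kernel of $R\otimes S\to H^*(E)$ is stable under the
divided differences.

Let $P\in S^W$ and write $P=\sum c_w\sigma_w$ in the universal fibration.
By Lemma \ref{L:divided} the classes $c_w$, $w\neq1$, vanish on every
closed symplectic manifold $B$, so they are zero. Put $\varphi(P):=c_1$.
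This is a ring homomorphism. The natural map from
$H^*(B\Ham(M))\otimes_{S^W}S$ to the cohomology of the total space is an
isomorphism, since the $\sigma_w$ form a basis on both sides. As
$H^2(BG)=0$, the lifts $x_j$ pull back to the standard classes on $BT$.
Hence $\varphi$ is a right inverse of the restriction to $BG$.

Fibre integration takes the coefficient of the top Schubert class, both in
the universal fibration and in $BT\to BG$. So it commutes with $\varphi$.
It follows that $\xi\in S$ is the coupling class in both fibrations and
that $\varphi(\mu_k)=\mu_k$. This proves the theorem. In $BT\to BG$ we
have $\pi_!(e^\rho)=\sum\det(w)e^{w\rho}/\prod_{\alpha>0}\alpha$, and the
corollary follows from the Weyl denominator formula. \qed

\section{Groups of rank two}\label{S:two}

Let $G$ be of type $A_2$, $B_2$ or $G_2$. Then $\dim G/T=2n$ with $n=3$,
$4$ or $6$, and $\K=\{2,n\}$. As basic invariants we take $Q$ and
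$P=\operatorname{Re}(v^n)$, where $v$ is a complex coordinate on the plane
$\ft$ which is real on a wall.

The reflection in the bisector of the Weyl chamber normalises $W$ and
sends $P$ to $-P$. By \eqref{E:HC}, the number $f_n(\xi)(X)$ does not
change when this reflection is applied to both $\xi$ and $X$. So the
invariant polynomial $u_n$ changes sign under the reflection, and it is a
multiple of $P$. The multiple is nonzero by Lemma \ref{L:kernel}, and
$u_2$ is a nonzero multiple of $Q$. Hence {\em a nonzero dominant $\xi$
lies outside $A$ exactly when it bisects the chamber}. The larger of
$\xi_1,\xi_2$ is then $1$, $\sqrt2$ or $\sqrt3$ times the smaller, so
$\xi$ is balanced. In type $A_2$ it is a multiple of $\rho$ and Theorem
\ref{T:rigid} applies. In the other two types Lemma \ref{L:roots} is not
available, and we bound the effect of the classes of height zero instead.

\begin{proposition}\label{P:two}
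Let $G$ be of type $B_2$ or $G_2$ and let $\xi$ bisect the Weyl chamber.
Then $\mu_2$ and $\mu_n$ are algebraically dependent in
$H^*(B\Ham(M_\xi))$.
\end{proposition}

\begin{proof}
Denote the simple coroots by $\beta$ and $\gamma$, with
$\xi(\beta)<\xi(\gamma)<2\xi(\beta)$, and put $d=\gamma-\beta$. We use the
setting of Section \ref{SS:GW}.

{\em Step 1: the operators.}
The elements of $\Sigma$ of height zero are positive integer multiples of
$d$, and $\xi(d)<\xi(\beta)$. By Lemma \ref{L:sum}, neither $\beta$ nor
$d$ is a sum of two elements of $\Sigma$, and $\beta+d$ is the only
possible expression of $\gamma$ as such a sum. Thus
$L_\beta=\partial_\beta$ and $L_d=z\partial_d$, where
$z=\epsilon_1x_1+\epsilon_2x_2+\eta$ as in \eqref{E:z}.

We now repeat the proof of Lemma \ref{L:key} for $\gamma$. In deriving
\eqref{E:rec1} and \eqref{E:rec2} we applied (d) only to triples made of
two linear forms and one arbitrary element $F$. For linear forms $y,y'$
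the class $m_\beta(y,y')$ is a constant and $m_d(y,y')=y(d)y'(d)z$. So the
additional terms of (d) are linear combinations of
$$
\partial_\beta(z\,\partial_dF),\qquad z\,\partial_d\partial_\beta F,\qquad
\big(\epsilon_1x_1(\beta)+\epsilon_2x_2(\beta)\big)\partial_\beta F
$$
with real coefficients independent of the fibration. The rules
\eqref{E:rec1} and \eqref{E:rec2} hold for $L_\gamma$ up to such terms,
and $z_\gamma=1$. Induction on monomials gives
$$
L_\gamma=\partial_\gamma+D,\qquad D=\epsilon_1D_1+\epsilon_2D_2+\eta D_3,
$$
where the $D_j\colon S\to S$ are homogeneous linear maps independent of
the fibration.

{\em Step 2: a universal ring.}
Let $w_0\in W$ be the longest element. Let $U$ be the graded polynomial
ring in $\epsilon_1,\epsilon_2,\eta,a$ and $c_w$, $w\neq w_0$, and let
$I\subset U\otimes S$ be the ideal generated by $Q-a$ and
$P-\sum c_w\sigma_w$. Since $Q,P$ is a regular sequence,
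$(U\otimes S)/I$ is a free $U$-module with basis $\sigma_w$. We write
$\pi_!$ for the coefficient of $\sigma_{w_0}$. Each fibration gives a
homomorphism $U\to R$ under which this algebra becomes
$H^{\mathrm{even}}(E)$. The coupling class is
$\xi-\pi_!(\xi^{n+1})/((n+1)\pi_!(\xi^n))$, so the classes $\mu_k$ are the
images of fixed elements $\tilde\mu_k\in U$.

Let $J\subset U$ be the homogeneous ideal generated by
$\pi_!(z\rho^{n-1})$, by $\pi_!(z\rho^n)$, and by the coordinates, in the
basis $\sigma_w$, of all elements of
$$
\partial_\beta I,\qquad z\,\partial_dI,\qquad(\partial_\gamma+D)I.
$$
By Step 1 and \eqref{E:zint}, all the homomorphisms $U\to R$ vanish on
$J$. It thus suffices to prove that $\tilde\mu_2$ and $\tilde\mu_n$ are
dependent in $U/J$. By the Nullstellensatz it is enough to do so on each
irreducible component $Z$ of the complex zero set of $J$; one then takes a
power of the product of the relations.

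{\em Step 3: the components.}
At a point of $Z$ with $\epsilon_1=\epsilon_2=\eta=0$, the ideal $I$
specialises to one that is stable under $\partial_\beta$ and
$\partial_\gamma$. By Lemma \ref{L:divided} we have $c_w=0$ for $w\neq1$
at this point. If all points of $Z$ are of this kind then $\tilde\mu_k$ is
the same polynomial in $a,c_1$ on $Z$ as $\mu_k\in H^*(BG)$ is in $Q,P$.
As $u_n(\xi)=0$, both $\tilde\mu_2$ and $\tilde\mu_n$ are then polynomials
in $a$.

Let $Z$ be any other component. We show that $\dim Z\le1$, which will
finish the proof. The first two generators of $J$ imply that on $Z$
$$
z=\epsilon\,(\zeta+t).
$$
Here $\zeta\in\ft^\vee$ is a fixed nonzero form with
$\int_M\zeta\rho^{n-1}=0$, the function $\epsilon$ is linear in
$\epsilon_1,\epsilon_2$, and $t=-\pi_!(\zeta\rho^n)/\pi_!(\rho^n)$ is
linear in the $c_w$ with $w$ of length $n-1$. Since $Z$ is irreducible and
$\epsilon$ is not identically zero on it, the coordinates of
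$(\zeta+t)\,\partial_d(P-\sum c_w\sigma_w)$ vanish on $Z$. At a point of
$Z$ with $\epsilon=0$ we therefore have $c_w=0$ for $w\neq1$, and
\begin{equation}\label{E:member}
\zeta\,\partial_dP\in(Q-a,\;P-c_1).
\end{equation}

Rotate the coordinate $v$ so that $s_d$ interchanges $v$ and $\bar v$.
After rescaling, $Q=v\bar v$ and $P=\kappa v^n+\bar\kappa\bar v^n$. The
mirror of $s_d$ is the line of $\rho$. It is not a wall, and it is not a
bisector because $\beta$ and $\gamma$ have different lengths. So
$s_dP\neq\pm P$, that is, $\kappa\neq\pm\bar\kappa$. If
$\zeta=pv+q\bar v$ then $\zeta\,\partial_dP$ is a nonzero multiple of
$$
pv^n+q\bar v^n+(p+q)\,v\bar v\,
(v^{n-2}+v^{n-3}\bar v+\dots+\bar v^{n-2}).
$$
Work modulo $v\bar v-a$, where $1$ and the powers of $v$ and of $\bar v$
form a basis. Comparing degrees in \eqref{E:member} shows that this
expression is a constant multiple of $P-c_1$. Hence $(p,q)$ is a nonzero
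multiple of $(\kappa,\bar\kappa)$ and $p+q\neq0$. The coefficient of
$v^{n-2}$ gives $a=0$, and then the constant term gives $c_1=0$. Thus the
hypersurface $\epsilon=0$ meets the cone $Z$ only at the origin, and
$\dim Z\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(1)}
If $\xi\in A$ then the classes are independent already in $H^*(BG)$, by
Proposition \ref{P:BG}. Let $\xi\notin A$. In the types $B_2$ and $G_2$
apply Proposition \ref{P:two}. In all other types the classes are
dependent in $H^*(BG)$ by Proposition \ref{P:BG}, and the relation lifts
by Theorem \ref{T:rigid}. \qed

\section{Examples}\label{S:examples}

To prove Theorem \ref{T:main}(2) we need, in each type, a balanced zero of
some $u_k$ with $k\in\K$. Rank two was treated in Section \ref{S:two}.
When $u_k$ has a single component it suffices to find a change of sign,
because the balanced cone is convex. Part (3) is proved in Section
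\ref{SS:exotic}.

\subsection{Coadjoint orbits of $SU(r+1)$, $SO(4m+2)$ and $E_6$}
Here $r\geq2$ and $m\geq1$. The set $\K$ contains an odd number $k$, and
$\mu_k=0$ for $\xi=\rho$ by Corollary \ref{C:monotone}.

\subsection{Coadjoint orbits of $F_4$, $E_7$ and $E_8$}
We have $8\in\K$. The highest root $\theta$ is a fundamental weight, so
$\rho+\theta$ is balanced. Since $\mathsf b_8=-1/30$, formula
\eqref{E:index} gives
$$
u_8(\rho)=-\frac1{480}\,\tau_8(\fg),\qquad
u_8(\rho+\theta)=\Big(\frac1{\dim G}-\frac1{480}\Big)\tau_8(\fg).
$$
As $\dim G\le248$, there is a zero of $u_8$ on the closed segment joining
these points.

\subsection{Coadjoint orbits of $SO(2r+1)$ and $Sp(r)$}
Let $V$ be the defining representation of an orthogonal or symplectic
group. The adjoint representation is $\Lambda^2V$ or $S^2V$, with the
character $\frac12(\chi_V(X)^2\mp\chi_V(2X))$. Hence
\begin{equation}\label{E:adjoint}
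\tau_k(\fg)=(\dim V\mp2^{k-1})\,\tau_k(V).
\end{equation}
The groups $SO(2r+1)$ and $Sp(r)$ have the same Weyl group, so they have
the same maps $u_k$ in the standard coordinates. The segment
$$
\xi=(r-t,\dots,2-t,1-t),\qquad0\le t\le\tfrac12,
$$
joins the element $\rho$ of $Sp(r)$ to that of $SO(2r+1)$, and it is
balanced for both groups. Take $k=2r$. By \eqref{E:index} and
\eqref{E:adjoint} the values of $u_k$ at the two ends are in the ratio
$(2r+2^{2r-1}):(2r+1-2^{2r-1})$. This is negative for $r\ge2$.

\subsection{Coadjoint orbits of $SO(2r)$ with $r$ even}
If $r=4$ then $u_4(\rho)=0$ by \eqref{E:index} and \eqref{E:adjoint}. Let
$r\ge6$ and $k=2r-2$. The indecomposables of degree $k$ are spanned by
$\tau_k(V)$. Define real numbers $a_j=a_{2r-j}$ by
$$
a_j\,\tau_k(V)=c\,\tau_k(V)+\binom{2r}j^{-1}\tau_k(\Lambda^jV),\qquad
c=\frac{\mathsf b_k}{2k}(2r-2^{k-1}).
$$
For $j<r$ the representation $\Lambda^jV$ is irreducible. Its highest
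weight $\lambda_j$ is zero, one of the first $r-2$ fundamental weights, or
the sum of the last two. So $\rho+\lambda_j$ is balanced, and
$u_k(\rho+\lambda_j)=a_j\tau_k(V)$. We show that the $a_j$ with $j\neq r$
take both signs.

Let $g(s)=\log\cosh(s/2)$. We have
$\sum_je^{(j-r)s}\chi_{\Lambda^jV}=\prod_\nu2\cosh\frac{s+\nu}2$, where
$\nu$ runs over the weights of $V$. Taking the part of degree $k$ modulo
decomposables gives
$$
H(s):=\sum_j\binom{2r}ja_j\,e^{(j-r)s}
=\big(2\cosh\tfrac s2\big)^{k+2}\big(c+g^{(k)}(s)\big).
$$
The term $j=r$ does not contribute to $H''$. If the other $a_j$ were all
nonnegative or all nonpositive, we would have $|H''(\pi i)|\le|H''(0)|$.
For even $p\ge4$,
$$
g^{(p)}(s)=-(p-1)!\sum_{l\text{ odd}}(s-l\pi i)^{-p},\qquad
|g^{(p)}(0)|\le2.1\,(p-1)!\,\pi^{-p}.
$$
The first formula gives $|H''(\pi i)|=2(k-1)!$. Since
$g^{(k)}(0)=(2^k-1)\mathsf b_k/k$, we have
$|c+g^{(k)}(0)|\le|g^{(k)}(0)|$. Therefore
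\begin{align*}
|H''(0)|&=2^{k+2}\Big|\frac{k+2}4\big(c+g^{(k)}(0)\big)+g^{(k+2)}(0)\Big|\\
&\le8.4\Big(\frac2\pi\Big)^k
\Big(\frac{k+2}4+\frac{k(k+1)}{\pi^2}\Big)(k-1)!.
\end{align*}
The factor in front of $(k-1)!$ is less than $1.4$ for $k=10$ and
decreases afterwards. So the $a_j$, $j\neq r$, take both signs. This
completes the proof of Theorem \ref{T:main}(2). \qed

\subsection{A dependence that does not lift}\label{SS:exotic}
Let $G=SO(2r)$ with $r\ge6$ even. We regard $M_\xi$ as a set of skew
matrices, write $\xi=(t_1,\dots,t_r)$ in the standard coordinates, and
assume that all $t_j$ are positive. The moment map of $SO(2r-1)$ sends a
matrix to its upper left block $Y$, which has constant rank $2r-2$. Hence
$$
h=\tfrac12\tr\sqrt{-Y^2}
$$
is a smooth function on $M_\xi$. Its gradient with respect to $Y$ is a
complex structure on the image of $Y$ and is zero on the kernel. So $h$
generates a circle action commuting with $SO(2r-1)$. This is Thimm's
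construction, as used by Guillemin and Sternberg \cite{GS}. We pull the
classes $\mu_k$ back to
$$
H^*\big(B(SO(2r-1)\times S^1)\big)=\R[s,p_2,p_4,\dots,p_{2r-2}],
\qquad p_k=\tr X^k.
$$
Let $v_k(\xi)$ be the coefficient of $p_k$ in $u_k(\xi)$; for $k=r$ the
other basis vector is the Pfaffian. Let $\kappa(\xi)$ be the fourth
central moment of $h$, for the normalised Liouville measure, divided by
the square of its variance.

\begin{lemma}\label{L:exotic}
Suppose that $v_4(\xi)=0$, that $v_k(\xi)\neq0$ for $k=6,8,\dots,2r-2$,
and that $\kappa(\xi)>3$. Then the $\mu_k$, $k\in\K$, are dependent in
$H^*(BG)$ and independent in $H^*(B\Ham(M_\xi))$.
\end{lemma}

\begin{proof}
The polynomials $f_2(\xi)$ and $f_4(\xi)$ are multiples of $|X|^2$ and
$|X|^4$, so they are dependent. Averaging them over the unit sphere of
$\fg$ gives $f_4/f_2^2=3\dim G/(\dim G+2)<3$.

The pull-backs of $\mu_2$ and $\mu_4$ lie in $\R[s,p_2]$. By Section
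\ref{SS:moments} and the assumption on $\kappa$, the ratio $\mu_4/\mu_2^2$
takes different values on $SO(2r-1)$ and on the circle. It is thus not
constant, and these two homogeneous polynomials are independent. Each
further class $\mu_k$ involves the variable $p_k$, which does not occur in
the preceding ones.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(3)}
Take first $\xi=(1,b,\dots,b)$ with $0<b<1$. By interlacing, $r-2$ of the
positive eigenvalues of $iY$ are equal to $b$. Computing the remaining one
from $\tr Y^2$ we get
$$
h=(r-2)b+\sqrt{1-(1-b^2)q}.
$$
Here $q$ is the squared length of the projection of a uniformly
distributed unit vector in $\R^{2r}$ to a fixed plane. Its density on
$[0,1]$ is $(r-1)(1-q)^{r-2}$. Thus $h$ is an affine function of
$$
\frac{2rq}{1+\sqrt{1-(1-b^2)q}}=rq+O(rq^2).
$$
As $r\to\infty$, the moments of this variable tend to those of the
exponential distribution, uniformly in $b$. So $\kappa(\xi)$ tends to $9$
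uniformly. Fix an even $r\geq 6$ such that $\kappa(\xi)>3$ for all
$0<b<1$.

The polynomial $v_4$ is a nonzero combination of $\sum t_j^4$ and
$|\xi|^4$. By Lemma \ref{L:kernel} it is orthogonal to $|\xi|^4$, that is,
it has mean zero on the unit sphere of $\fg^\vee$. It therefore has
opposite signs in the directions $(1,0,\dots,0)$ and $(1,\dots,1)$, where
$\sum t_j^4/|\xi|^4$ is largest and smallest. Choose a compact segment of
points $(1,b,\dots,b)$, $0<b<1$, with opposite signs at its ends, and push
it slightly into the open chamber. Since $\kappa$ is continuous near the
segment, we obtain a regular $\xi$ with positive coordinates,
$v_4(\xi)=0$ and $\kappa(\xi)>3$.

Basic invariants are local coordinates on $\ft^\vee$ at regular points. By
Lemma \ref{L:kernel} we can therefore perturb $\xi$ within the
hypersurface $v_4=0$ so that all the other $v_k$ are nonzero. Then
$\xi\notin A$ and Lemma \ref{L:exotic} applies. \qed

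\end{document}
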